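\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newcommand{\aA}{{\mathbb A}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\sa}{{\sf a}}
\newcommand{\ve}{\varepsilon}
\newcommand{\jp}[1]{[\![#1]\!]}

\begin{document}

\title[The Microscopic Bidomain Problem in All Dimensions]
{Global Well-Posedness of the Microscopic Bidomain Problem in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the microscopic bidomain problem with anisotropic Lipschitz conductivities and FitzHugh-Nagumo ionic transport. Every solution provided by the local $L_p$-$L_q$-theory of Simonett and Pr\"uss is shown to be global. This holds in each dimension $d\geq2$ and for all admissible exponents, with no further assumption on the data. We also prove a H\"older estimate which is independent of the monotone part of the nonlinearity, and which gives global existence for transport laws of arbitrary growth. Finally, weak solutions obey a pointwise bound of the optimal order $1+t^{-1/2}$, uniformly in the initial potential. The main tool is a singular weight which is a supersolution of the Neumann problem in both phases at once.
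\end{abstract}

\maketitle

\section{Introduction}
The microscopic bidomain system describes the electric potential in cardiac tissue on the scale of single cells; see \cite{CPS14}. Let $\Omega\subset\R^d$, $d\geq2$, be a bounded $C^{1,1}$-domain. A closed $C^{1,1}$-hypersurface $\Sigma\subset\Omega$ divides it into an intra-cellular phase $\Omega_{\sf i}$, with $\partial\Omega_{\sf i}=\Sigma$, and an extra-cellular phase $\Omega_{\sf e}$. The conductivity $\sa(x)$ is a symmetric, uniformly positive definite matrix which is Lipschitz continuous in each phase. The equations are
\begin{equation}\label{BD}
\begin{aligned}
-{\rm div}(\sa\nabla u)&=I_\Omega &&\text{in }\Omega\setminus\Sigma,\\
\nu\cdot\sa\nabla u&=I_{\partial\Omega} &&\text{on }\partial\Omega,\\
\jp{u}=v,\quad -\jp{\nu\cdot\sa\nabla u}&=I_\Sigma &&\text{on }\Sigma,\\
\partial_tv-\langle\nu\cdot\sa\nabla u\rangle&=f(v)-w &&\text{on }\Sigma,\\
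\partial_tw&=cv-bw &&\text{on }\Sigma.
\end{aligned}
\end{equation}
Here $\nu$ is the outer normal of $\Omega$ or of $\Omega_{\sf i}$, $\jp{\cdot}$ is the outer minus the inner trace on $\Sigma$, and $\langle\cdot\rangle$ is the mean of the two traces. The currents $I_\Omega,I_{\partial\Omega},I_\Sigma$ are given and have total zero, and $b,c>0$. Except in Section 5.2, $f$ is the FitzHugh-Nagumo cubic
$$f(v)=-v(v-a)(v-1),\qquad 0<a<1.$$
Elimination of $u$ leads to the problem
\begin{equation}\label{P}
\begin{aligned}
\partial_tv+\aA v&=\Phi+f(v)-w, &\quad v(0)&=v_0,\\
\partial_tw&=cv-bw, &\quad w(0)&=w_0,
\end{aligned}
\end{equation}
on $\Sigma$. Here $\aA$ is the Dirichlet-to-Neumann operator of the transmission problem, and $\Phi$ is determined by the currents; see \cite{SP18} and \cite[Section 6.5]{PrSi16}.

Colli Franzone and Savar\'e \cite{CS02} constructed global variational solutions, and Veneroni \cite{Ve06} treated kinetics of Luo-Rudy type. For $d=3$ and isotropic media, Matano and Mori \cite{MM11} obtained uniform bounds and global classical solutions from a quasipositivity principle. In the present generality, Simonett and Pr\"uss \cite{SP18} proved local well-posedness in all dimensions, using the theory of critical spaces of \cite{PSW18}. They showed global existence for $p\geq2$ in two cases: for $d=2$ and $2\leq q<6$, and for $d=3$ and $2\leq q<12$, where their proof needs a time derivative of $\Phi$. We know of no global regularity result for $d\geq4$.

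There are two obstacles. First, the energy space $H^{1/2}_2(\Sigma)\cap L_4(\Sigma)$ is critical for $d=3$ and supercritical for $d\geq4$. Second, there is no maximum principle. The principal symbol of $\aA$ is $(|\xi|_{\sf i}^{-1}+|\xi|_{\sf e}^{-1})^{-1}$, with two Euclidean norms determined by the two conductivities. For anisotropic media and $d\geq3$ it need not be convex, and then positivity of the semigroup fails already at leading order.

We prove the following results, each for every $d\geq2$.
\begin{itemize}
\item All solutions given by the local Theorems 3.1--3.3 of \cite{SP18} are global. This includes initial values and forcing terms of critical regularity (Theorem \ref{main}).
\item Solutions of $\partial_tv+\aA v+g(v)=h$ satisfy a H\"older estimate which does not depend on the nondecreasing function $g$ (Theorem \ref{holder}). Hence \eqref{P} is globally solvable whenever $f'$ is bounded above, without any growth condition (Corollary \ref{growth}).
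\item For suitable $\Phi$ and $w_0$, the weak solution with $v_0\in L_2(\Sigma)$ satisfies $|v(t,x)|\leq C(1+t^{-1/2})$, with $C$ independent of $v_0$ (Theorem \ref{universal}).
\end{itemize}

The proofs use energy estimates with a singular weight in place of the maximum principle, an idea known from Maz'ya's work on higher order equations \cite{Ma02}. Here the weight has to be a supersolution for two unrelated conductivities, and it must not jump across $\Sigma$. We obtain it by convolving the Neumann functions of the two phases along the flattened interface. The result is homogeneous of degree $3-d$, which is exactly the borderline in Morrey's criterion on $\Sigma$, and a perturbation takes us beyond this borderline. Variable coefficients are handled by Campanato's method, see \cite[Chapter III]{Gi83}. The step from Morrey to Lebesgue norms adapts arguments of Hedberg \cite{He72} and Ledoux \cite{Le03}.

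Section 2 collects the linear theory and constructs the weight. Local energy estimates are derived in Section 3. They are applied to global existence in Section 4, and to pointwise bounds in Section 5.

\section{The Linear Operator}
We put $n=d-1$. Function spaces are taken over $\Sigma$ unless another set is indicated, and $L_{r,\infty}$ is the weak Lebesgue space. The positive constants $C$ and $c_0$ may change from line to line.

\subsection{The Semigroup}
The \emph{potential} of $v\in H^{1/2}_2$ is the function $u\in H^1_2(\Omega\setminus\Sigma)$ which minimizes $\int\sa\nabla u\cdot\nabla u$ subject to $\jp{u}=v$. It is unique up to a constant, and
\begin{equation}\label{form}
\langle\aA v\,|\,\jp{\phi}\rangle=\int_{\Omega\setminus\Sigma}\sa\nabla u\cdot\nabla\phi,\qquad\phi\in H^1_2(\Omega\setminus\Sigma).
\end{equation}
Thus $\aA$ is selfadjoint and nonnegative in $L_2$, with form domain $H^{1/2}_2$, and $\aA1=0$.

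We use the following result from \cite[Section 2]{SP18}. For $1<q<\infty$ and $-1-1/q\leq s\leq1-1/q$, the operator $-\aA$ with domain $B^{s+1}_{qq}$ generates an analytic $C_0$-semigroup in $B^s_{qq}$, and it has maximal $L_p$-regularity on bounded intervals for $1<p<\infty$.

Fix $T<\infty$. Real interpolation and $L_q\hookrightarrow B^0_{q\infty}$ give, for $0<t\leq T$,
\begin{equation}\label{sg1}
\|e^{-t\aA}\|_{L_q\to B^\sigma_{q1}}\leq Ct^{-\sigma},\qquad0<\sigma<2-1/q.
\end{equation}
By Sobolev embedding, the semigroup property and interpolation in $q$,
\begin{equation}\label{sg2}
\|e^{-t\aA}\|_{L_{q,\infty}\to L_{q_1}}\leq Ct^{-n(1/q-1/q_1)},\qquad1<q<q_1\leq\infty.
\end{equation}
Write $\cG F(t)=\int_0^te^{-(t-\tau)\aA}F(\tau)\,d\tau$, and suppose that
\begin{equation}\label{mr}
1<m,r<\infty,\qquad 1/m+n/r\leq3/2.
\end{equation}
Then $2n/(3r)\leq1-2/(3m)$. So \eqref{sg2} and the Hardy-Littlewood-Sobolev inequality in time show that, for $F\in L_m((0,T);L_r)$,
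\begin{equation}\label{HLS}
\|\cG F\|_{L_{3m}((0,T);L_{3r})}\leq C\|F\|_{L_m((0,T);L_{r,\infty})}.
\end{equation}

For small $\rho>0$ let $P_\rho$ be convolution with an even mollifier of radius $\rho$, carried out in a finite atlas of $\Sigma$ with a partition of unity. Then
\begin{equation}\label{P1}
|P_\rho v(x)|\leq C\rho^{-n/2}\|v\|_{L_2(\Sigma\cap B(x,C\rho))},
\end{equation}
and $1-P_\rho:B^\sigma_{q1}\to L_q$ has norm at most $C\rho^\sigma$ for $0<\sigma<2$. Fix $0<\delta<1-1/r$. Using \eqref{sg1} with $\sigma=1\pm\delta$ and interpolating between two values of $q$ near $r$, we get
$$\|(1-P_\rho)e^{-t\aA}\|_{L_{r,\infty}\to L_{r,\infty}}\leq C\min\{(\rho/t)^{1-\delta},(\rho/t)^{1+\delta}\}.$$
The right side decreases in $t$ and its integral is at most $C\rho$. Therefore
\begin{equation}\label{P2}
\|(1-P_\rho)\cG F(t)\|_{L_{r,\infty}}\leq C\rho\,\cM\big(\|F(\cdot)\|_{L_{r,\infty}}\big)(t),
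\end{equation}
where $\cM$ is the Hardy-Littlewood maximal operator in time.

\subsection{A Weight for Both Phases}
In this subsection $n\geq3$. We write $x=(x',x_d)$ and identify $\R^n$ with $\{x_d=0\}$. Let $\sa_0$ be equal to a constant, symmetric, positive definite matrix $\sa_\pm$ in $\R^d_\pm=\{\pm x_d>0\}$. In $\R^d_\pm$ we consider
$$\mathcal A_\pm=-{\rm div}\,\sa_\pm\nabla,\qquad \mathcal B_\pm=\mp e_d\cdot\sa_\pm\nabla,\qquad N_\pm(x)=(\sa_\pm^{-1}x\cdot x)^{(1-n)/2}.$$
Here $\mathcal B_\pm$ is the outer co-normal derivative. Since $\sa_\pm\nabla N_\pm$ is parallel to $x$, the function $N_\pm$ is a positive multiple of the Neumann function of $\R^d_\pm$ with pole at $0$. Define
$$\psi_0(x)=\int_{\R^n}N_\pm(x-y')N_\mp(y')\,dy',\qquad x\in\overline{\R^d_\pm}\setminus\{0\}.$$
The integral converges because $n-1<n<2n-2$. The two definitions agree on $\R^n$, since convolution is commutative. The function $\psi_0$ is positive and homogeneous of degree $2-n$. On each side it is a single layer potential whose density is smooth away from $0$. So it is smooth on $\overline{\R^d_\pm}\setminus\{0\}$, and with constants $c_\pm>0$ we have
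$$\mathcal A_\pm\psi_0=0\ \text{ in }\R^d_\pm,\qquad\mathcal B_\pm\psi_0=c_\pm N_\mp>0\ \text{ on }\R^n\setminus\{0\}.$$

Next we produce a strict inequality in the interior. A linear change of variables transforms $\R^d_\pm$ into $\R^d_+$ and $\mathcal A_\pm$ into $-\Delta$. In the new variables let $\psi_1=x_d|x|^{1-n}-\frac13x_d^2|x|^{-n}$. Then
$$-\Delta\psi_1=|x|^{-n}\Big(2(n-1)\frac{x_d}{|x|}-n\frac{x_d^2}{|x|^2}+\frac23\Big)\geq\frac23|x|^{-n}.$$
Transforming back on each side, we obtain a function $\psi_1$ which is homogeneous of degree $2-n$, vanishes on $\R^n\setminus\{0\}$, and satisfies $\mathcal A_\pm\psi_1>0$ up to the boundary. Set
$$\psi=|x|^{-2\ve}(\psi_0+\delta\psi_1),\qquad\gamma=n-2+2\ve.$$
Choose first $\delta>0$ and then $\ve\in(0,1/2)$ small. Then $\psi$ and $\mathcal A_\pm\psi$ are positive on the closed unit half-spheres, and $\mathcal B_\pm\psi$ is positive on the equator. These inequalities persist, with the same $\psi_0+\delta\psi_1$, for all smaller $\ve$ and all matrices close to $\sa_\pm$. By compactness, $\ve$ and the constants below can be chosen to depend only on $n$ and on the ellipticity bounds of $\sa_\pm$.

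The function $\psi$ is homogeneous of degree $-\gamma$, and $\gamma+1<n$. Hence its flux through small half-spheres tends to $0$, and Green's formula gives
$$\int_{\R^d_\pm}\sa_\pm\nabla\psi\cdot\nabla\zeta\geq c_0\int_{\R^n}|x'|^{-\gamma-1}\zeta,\qquad0\leq\zeta\in C_c^\infty(\R^d).$$
For $0<\sigma<1$ let $\psi^\sigma(x)$ be the mean of $\psi(x-y')$ over $y'\in\R^n$, $|y'|<\sigma$, and put $\varrho=\sigma+|x|$. For $0<k<n$ the corresponding mean of $|x-y'|^{-k}$ is comparable to $\varrho^{-k}$. Thus $\psi^\sigma$ is Lipschitz on all of $\R^d$, and uniformly in $\sigma$ we have
\begin{equation}\label{weight}
\begin{gathered}
c_0\varrho^{-\gamma}\leq\psi^\sigma\leq C\varrho^{-\gamma},\qquad|\nabla\psi^\sigma|\leq C\varrho^{-\gamma-1},\\
\int_{\R^d_\pm}\sa_\pm\nabla\psi^\sigma\cdot\nabla\zeta\geq c_0\int_{\R^n}\varrho^{-1}\psi^\sigma\zeta.
\end{gathered}
\end{equation}
By density, the last inequality holds for all $0\leq\zeta\in W^1_1(\R^d_\pm)$ with bounded support.

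\section{Local Energy Estimates}
From now on $n\geq1$ is arbitrary. Given a time $t_0$, let
$$J_R=(t_0-R,t_0],\qquad K_R=(-R,R)^d,\qquad\Gamma_R=K_R\cap\R^n.$$
Let $\cH_R=H^1_2(K_R\setminus\Gamma_R)$, and let $\cH^0_R$ be the subspace of functions vanishing on $\partial K_R$. Gradients are always taken away from the interface. For $u\in L_2(J_R;\cH_R)$ with $\jp{u}\in C(\bar J_R;L_2(\Gamma_R))$, and for $\rho\leq R$, define
\begin{align*}
D(u,\rho)&=\int_{J_\rho}\int_{K_\rho}|\nabla u|^2,\\
O(u,\rho)&=D(u,\rho)+\sup_{t\in J_\rho}\inf_{k\in\R}\int_{\Gamma_\rho}|\jp{u(t)}-k|^2,\\
E(u,\rho)&=D(u,\rho)+\sup_{t\in J_\rho}\int_{\Gamma_\rho}\jp{u(t)}^2.
\end{align*}
These are squares of seminorms, they are nondecreasing in $\rho$, and $D\leq O\leq E$.

In this section $g:\R\to\R$ is nondecreasing and globally Lipschitz. \emph{No constant will depend on $g$.}

\subsection{The Flat Interface}
Let $U$ belong to the above class, put $Y=\jp{U}$, and suppose that
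\begin{equation}\label{flat}
\frac{d}{dt}\int_{\Gamma_R}Y\jp{\phi}+\int_{K_R}\sa_0\nabla U\cdot\nabla\phi+\int_{\Gamma_R}g(Y)\jp{\phi}=0,\qquad\phi\in\cH_R^0,
\end{equation}
in the sense of distributions in time. We determine the decay of $O(U,\rho)$ and $E(U,\rho)$ as $\rho\to0$.

The function $U(t_0+Rt,Rx)$ solves \eqref{flat} with $Rg$ in place of $g$, so we may take $R=1$ and $t_0=0$. We may also take $n\geq3$. Indeed, $U$ remains a solution if we add two tangential variables on which it does not depend and replace $\sa_\pm$ by ${\rm diag}(1,1,\sa_\pm)$. This multiplies $O(U,\rho)$ and $E(U,\rho)$ by $(2\rho)^2$, so Proposition \ref{decay} below for $n+2$ implies the same statement for $n$.

Let $W$ be a difference quotient of $U$, with small step, in one of the directions $x_1,\dots,x_n$. Away from $\partial K_1$ it solves \eqref{flat} with $g(Y)$ replaced by $V\jp{W}$, where $V\geq0$ is bounded. Let $\omega\geq0$ be Lipschitz with compact support in $K_1$. As $\omega$ has no jump, $\jp{\omega W}=\omega\jp{W}$. Testing with $\omega W$, which is justified by mollification in time, we find
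\begin{equation}\label{test}
\frac12\frac{d}{dt}\int_{\Gamma_1}\omega\jp{W}^2+\int_{K_1}\sa_0\nabla W\cdot\nabla(\omega W)\leq0.
\end{equation}

First take $\omega=\eta^2$, where the cut-off function $\eta$ equals $1$ on $K_{3/4}$ and has support in $K_{7/8}$. With $\chi=1+t$ we get
$$\frac{d}{dt}\int_{\Gamma_1}\chi^2\eta^2\jp{W}^2+c_0\int_{K_1}\chi^2\eta^2|\nabla W|^2\leq C\int_{K_{7/8}}W^2+2\int_{\Gamma_1}\chi\eta^2\jp{W}^2.$$
Integrating $\partial_d(\eta^2W^2)$ over the two half-cubes, we bound the last term by $C\int_{K_{7/8}}(W^2+\chi\eta|W||\nabla W|)$. Young's inequality then yields
\begin{equation}\label{step1}
\int_{J_{3/4}}\int_{K_{3/4}}(W^2+|\nabla W|^2)\leq CD(U,1).
\end{equation}

Next take $\omega=\eta^2\psi^\sigma$, where now $\eta=1$ on $K_{1/2}$ and $\eta$ has support in $K_{3/4}$. In each half-cube
\begin{align*}
\sa_0\nabla W\cdot\nabla(\omega W)={}&\omega\,\sa_0\nabla W\cdot\nabla W+\tfrac12\sa_0\nabla\psi^\sigma\cdot\nabla(\eta^2W^2)\\
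&+\eta\,\sa_0\nabla\eta\cdot(2\psi^\sigma W\nabla W-W^2\nabla\psi^\sigma).
\end{align*}
On the support of $\nabla\eta$, both $\psi^\sigma$ and $\nabla\psi^\sigma$ are bounded uniformly in $\sigma$. We apply \eqref{weight} on both sides with $\zeta=\eta^2W^2$. Then \eqref{test} becomes
$$\frac{d}{dt}\int_{\Gamma_1}\omega\jp{W}^2+c_0\int_{K_1}\omega|\nabla W|^2+c_0\int_{\Gamma_1}\frac\omega\varrho\jp{W}^2\leq C\int_{K_{3/4}}(W^2+|\nabla W|^2).$$
Multiply by $\chi^n$, where now $\chi=t+3/4$ and $t\in J_{3/4}$. We have
$$n\chi^{n-1}\psi^\sigma\leq c_0\chi^n\psi^\sigma/\varrho+C.$$
This is clear if $\varrho\leq c_0\chi/n$. Otherwise $\psi^\sigma\leq C\chi^{-\gamma}$, and it follows from $\gamma<n-1$. So the derivative of $\chi^n$ is absorbed, up to a term controlled by \eqref{step1} and the trace theorem. We integrate in time, let $\sigma\to0$, and then let the step tend to $0$. With $\nabla'$ denoting the tangential gradient, the result is
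\begin{equation}\label{key}
\sup_{t\in J_{1/2}}\int_{\Gamma_{1/2}}\frac{|\nabla'Y|^2}{|x'|^{\gamma}}+\int_{J_{1/2}}\int_{K_{1/2}}\frac{|\nabla\nabla'U|^2}{|x|^{\gamma}}\leq CD(U,1).
\end{equation}

Since $\mathcal A_\pm U=0$, the bound for $\nabla\nabla'U$ extends to $\partial_d^2U$. As $\gamma+2<d$, Hardy's inequality in the half-cubes gives
$$\int_{J_{1/2}}\int_{K_{1/2}}|x|^{-\gamma-2}|\nabla U|^2\leq CD(U,1).$$
Together with \eqref{key} and Poincar\'e's inequality on $\Gamma_\rho$, this shows that
$$O(U,\rho)\leq C\rho^{\gamma+2}D(U,1)=C\rho^{n+2\ve}D(U,1),\qquad\rho\leq1/2.$$
By \eqref{key}, for $t\in J_{1/2}$ the means of $Y(t)$ over $\Gamma_\rho$ and $\Gamma_{\rho/2}$ differ by at most $C\rho^\ve D(U,1)^{1/2}$. Summing over dyadic scales, we see that all these means are bounded by $CE(U,1)^{1/2}$. The range $1/2\leq\rho\leq1$ being trivial, we have proved the following.

\begin{prop}\label{decay}
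There are $\ve>0$ and $C$, depending only on $n$ and the ellipticity bounds of $\sa_\pm$, such that every solution of \eqref{flat} satisfies, for $0<\rho\leq R$,
$$O(U,\rho)\leq C(\rho/R)^{n+2\ve}O(U,R),\qquad E(U,\rho)\leq C(\rho/R)^nE(U,R).$$
\end{prop}

\subsection{The Curved Interface}
Let $z,h\in L_2(J_R;L_2)$, and let $y\in H^1_2(J_R;L_2)\cap L_2(J_R;H^{1/2}_2)$ solve
\begin{equation}\label{yeq}
\partial_ty+\aA y+g(y+z)=h.
\end{equation}
Let $u(t)$ be the potential of $y(t)$. Given $x_0\in\Sigma$, write $\Sigma$ as a graph over its tangent plane at $x_0$ and flatten it. This gives coordinates in $K_{R_0}$, where $R_0\in(0,1]$ is independent of $x_0$, and we keep the names of all functions. For $R\leq R_0$, \eqref{form} implies
\begin{equation}\label{chart}
\int_{\Gamma_R}{\sf j}\,(\partial_ty+g(y+z)-h)\jp{\phi}+\int_{K_R}\tilde\sa\nabla u\cdot\nabla\phi=0,\qquad\phi\in\cH^0_R.
\end{equation}
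The surface element ${\sf j}\geq1$ is Lipschitz with ${\sf j}(0)=1$. The matrix $\tilde\sa$ is symmetric, positive definite and Lipschitz in each half-cube. All bounds are uniform in $x_0$.

Let $\sa_\pm$ be the one-sided limits of $\tilde\sa$ at $0$. Replacing $\phi$ by $\phi/{\sf j}$, we obtain
$$\int_{\Gamma_R}(\partial_ty+g(y+z)-h)\jp{\phi}+\int_{K_R}\sa_0\nabla u\cdot\nabla\phi=\ell(\phi),$$
where $|\ell(\phi)|\leq CR\|\nabla u\|_{L_2(K_R)}\|\nabla\phi\|_{L_2(K_R)}$ by Poincar\'e's inequality. We look for $\tilde u\in L_2(J_R;\cH_R^0)$ whose jump $\xi=\jp{\tilde u}$ satisfies $\xi(t_0-R)=0$ and, for all $\phi\in\cH^0_R$,
\begin{equation}\label{err}
\frac{d}{dt}\int_{\Gamma_R}\xi\jp{\phi}+\int_{K_R}\sa_0\nabla\tilde u\cdot\nabla\phi+\int_{\Gamma_R}\big(g(y+z)-g(y-\xi)-h\big)\jp{\phi}=\ell(\phi).
\end{equation}

To solve this problem, equip $\cH^0_R$ with the inner product given by $\sa_0$. Split it into the kernel of $\jp{\cdot}$ and its orthogonal complement $\mathcal V$. The component of $\tilde u(t)$ in the kernel is determined by $\ell$ through the Riesz theorem. The jump embeds $\mathcal V$ densely into $L_2(\Gamma_R)$. So for the other component, \eqref{err} is a coercive parabolic equation in the triple $\mathcal V\subset L_2(\Gamma_R)\subset\mathcal V^*$, with a perturbation which is globally Lipschitz in $L_2(\Gamma_R)$. Lions' theorem and the contraction principle give a solution with $\xi\in C(\bar J_R;L_2(\Gamma_R))$, and the energy identity holds.

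By construction, $U=u-\tilde u$ solves \eqref{flat}. We apply Proposition \ref{decay} to $U$, and we test \eqref{err} with $\tilde u$. Writing $[\,\cdot\,]_-\geq0$ for the negative part, we arrive at the next result.

\begin{prop}\label{comp}
For $0<\rho\leq R\leq R_0$ we have
\begin{align*}
O(u,\rho)&\leq C(\rho/R)^{n+2\ve}O(u,R)+CE(\tilde u,R),\\
E(u,\rho)&\leq C(\rho/R)^nE(u,R)+CE(\tilde u,R),\\
E(\tilde u,R)&\leq CR^2D(u,R)+C\int_{J_R}\int_{\Gamma_R}\Big(|h\xi|+\big[(g(y+z)-g(y-\xi))\xi\big]_-\Big).
\end{align*}
The constants are independent of $g$, $x_0$ and $t_0$.
\end{prop}

\section{Global Well-Posedness}
We first write \eqref{P} as a single equation. Let $v_*=(a+1)/3$ and $\hat v=v-v_*$. Then $f(v)=-\hat v^3+\lambda\hat v+f(v_*)$ with $\lambda=3v_*^2-a$. Solving for $w$, we obtain
\begin{equation}\label{single}
\partial_t\hat v+\aA\hat v+\hat v^3=L\hat v+\hat\Phi,
\end{equation}
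where
\begin{align*}
L\hat v(t)&=\lambda\hat v(t)-c\int_0^te^{-b(t-\tau)}\hat v(\tau)\,d\tau,\\
\hat\Phi(t)&=\Phi(t)-e^{-bt}w(0)+f(v_*)-(c/b)(1-e^{-bt})v_*.
\end{align*}
With $z=e^{-t\aA}\hat v(0)+\cG\hat\Phi$, the integral form of \eqref{single} is
\begin{equation}\label{int}
\hat v=z+\cG(L\hat v-\hat v^3).
\end{equation}
Assume \eqref{mr} and put $Z(J)=L_{3m}(J;L_{3r})$. In Sections 4.1 and 4.2 we solve \eqref{int} for an arbitrary $z\in Z(0,T)$. There the constants may depend on $T$ and $z$.

\subsection{A Morrey Estimate}
For $N\in\mathbb N$ define $g_N$ by $g_N(0)=0$ and $g_N'(v)=3\min\{v^2,N^2\}$. By \eqref{sg1}, the norm of $e^{-t\aA}$ in $L_{3r}$ is integrable over $(0,T)$. So the contraction principle, with an exponential weight in time, gives a solution $y=y_N\in Z(0,T)$ of
$$y=\cG F_N,\qquad F_N=L(y+z)-g_N(y+z).$$
As $F_N\in L_2((0,T);L_2)$, the function $y$ has the regularity required in Section 3.2. We extend $y$, $z$ and $h=L(y+z)$ by zero to $t<0$. Then \eqref{yeq} holds with $g=g_N$ on $(-\infty,T)$. All of the following estimates are uniform in $N$.

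We need an embedding. Let $0\leq\theta<1/2$ and $k,l\geq1$, with $1/k\geq\theta$ and $n/l\geq n/2-\theta$. On bounded sets we have
$$L_\infty(L_2)\cap L_2(H_2^{1/2})\hookrightarrow L_{1/\theta}(H^\theta_2)\hookrightarrow L_k(L_l).$$
Hence the trace theorem and scaling give
$$\|\jp{u}\|_{L_k(J_R;L_l(\Gamma_R))}\leq CR^{1/k+n/l-n/2}E(u,R)^{1/2}.$$
We use two choices of exponents. The first is $\theta=1/k=1/2-1/(3m)$ and $1/l=1/2-1/(3r)$, which is admissible by \eqref{mr}. The second is $k=m'$, $l=r'$ and $\theta=\max\{0,n/r-n/2\}$. Here \eqref{mr} gives $\theta\leq1/m'$. Moreover $\theta<1/2$, because $r>1$ if $n=1$ and because $n/r<3/2$ if $n\geq2$. For $R\leq R_0$, H\"older's inequality now yields
\begin{align}
\int_{J_R}\int_{\Gamma_R}y^2z^2&\leq C\|z\|_{Z(J_R)}^2E(u,R),\label{em1}\\
\int_{J_R}\int_{\Gamma_R}|F\xi|&\leq CR^{(n-1)/2}\|F\|_{L_m(J_R;L_r)}E(\tilde u,R)^{1/2}.\label{em2}
\end{align}
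We shall take $F=|z|^3+|Lz|\in L_m((0,T);L_r)$.

Test \eqref{yeq} with $y$ on all of $\Sigma$. By monotonicity, $g_N(y+z)y\geq g_N(z)y\geq-|z|^3|y|$. The second embedding, used on $(0,t)\times\Sigma$, shows that
$$S(t)=\sup_{\tau\leq t}\|y(\tau)\|_{L_2}^2+\int_0^t\int_{\Omega\setminus\Sigma}|\nabla u|^2$$
satisfies $S(t)\leq C\int_0^tS+CS(t)^{1/2}$. Gronwall's inequality gives
\begin{equation}\label{energy}
S(T)\leq C.
\end{equation}

We turn to the last term in Proposition \ref{comp}. The product $(g_N(y+z)-g_N(y-\xi))\xi$ can be negative only if $\xi$ lies between $0$ and $-z$. In that case $|\xi|\leq|z|$ and $|z+\xi|\leq|z|$. So its negative part is at most
$$3(|y|+|z|)^2|z||\xi|\leq6y^2z^2+6|z|^3|\xi|.$$
Let $E_*(R)$ be the supremum of $E(u,R)$ over $x_0\in\Sigma$, $t_0\leq T$ and $N$. It is bounded by \eqref{energy}. Since all earlier times enter this supremum, $\int_{\Gamma_R}|Ly(t)|^2\leq CE_*(R)$ for $t\leq T$. Put
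$$\zeta(R)=R+\sup_{t_0\leq T}\big(\|z\|_{Z(J_R)}+\|F\|_{L_m(J_R;L_r)}\big),$$
and note that $\zeta(R)\to0$ as $R\to0$. Proposition \ref{comp}, \eqref{em1}, \eqref{em2} and Young's inequality give
$$E(\tilde u,R)\leq C\zeta(R)^2\big(E_*(R)+R^{n-1}\big).$$
Consequently ${\sf e}(R)=R^{1-n}E_*(R)$ satisfies, for $0<\vartheta<1$,
$${\sf e}(\vartheta R)\leq C\vartheta\,{\sf e}(R)+C\vartheta^{1-n}\zeta(R)^2({\sf e}(R)+1).$$
Fix $\vartheta$ with $C\vartheta\leq1/4$. For small $R$ we obtain ${\sf e}(\vartheta R)\leq\frac12{\sf e}(R)+C\zeta(R)^2$, and iteration shows that ${\sf e}(R)\to0$ as $R\to0$. In view of \eqref{P1}, for each $\delta>0$ there is $\rho_\delta>0$ such that
\begin{equation}\label{small}
|P_\rho y_N(t)|\leq\delta\rho^{-1/2}\ \text{ on }\Sigma,\qquad\rho\leq\rho_\delta,\quad t\leq T,\quad N\in\mathbb N.
\end{equation}

\subsection{The Serrin Class}
Let $\Theta(t)=\|F_N(t)\|_{L_{r,\infty}}$, which belongs to $L_m(0,T)$. Given a level $\Lambda\geq\delta\rho_\delta^{-1/2}$, choose $\rho=\delta^2/\Lambda^2$. By \eqref{small}, $|y(t)|>2\Lambda$ implies $|(1-P_\rho)y(t)|>\Lambda$. So \eqref{P2} gives
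$$\Lambda^3\,\big|\{|y(t)|>2\Lambda\}\big|^{1/r}\leq C\Lambda^2\rho\,\cM\Theta(t)=C\delta^2\cM\Theta(t).$$
For smaller $\Lambda$ the left side is bounded by a constant $C_\delta$. Hence
$$\|y(t)^3\|_{L_{r,\infty}}\leq C\delta^2\cM\Theta(t)+C_\delta.$$
Using $|g_N(v)|\leq|v|^3$, $|y|\leq1+|y|^3$ and the maximal theorem, we conclude that
$$\|\Theta\|_{L_m(0,T)}\leq C\|y^3\|_{L_m((0,T);L_{r,\infty})}+C\leq C\delta^2\|\Theta\|_{L_m(0,T)}+C_\delta.$$
For small $\delta$ this bounds $\Theta$. By \eqref{HLS}, the sequence $y_N$ is bounded in $Z(0,T)$, and hence $F_N$ is bounded in $L_m((0,T);L_r)$.

By \eqref{energy}, $y_N$ is also bounded in $L_2((0,T);H^{1/2}_2)$, and $\partial_ty_N$ is bounded in $L_1((0,T);H^{-1/2}_2+L_r)$. The Aubin-Lions lemma \cite[Corollary 4]{Si87} gives a subsequence which converges in $L_2((0,T);L_2)$ and almost everywhere to some $y\in Z(0,T)$. Along it, $F_N$ converges weakly in $L_m((0,T);L_r)$ to $L(y+z)-(y+z)^3$. So $\hat v=y+z$ solves \eqref{int}.

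Finally, suppose that two solutions $\hat v_1,\hat v_2$ agree up to a time $t_1\geq0$. By \eqref{HLS}, on $J=(t_1,t_2)$ we have
$$\|\hat v_1-\hat v_2\|_{Z(J)}\leq C\big(|J|^{2/(3m)}+\|\hat v_1\|_{Z(J)}^2+\|\hat v_2\|^2_{Z(J)}\big)\|\hat v_1-\hat v_2\|_{Z(J)}.$$
Thus they agree on $J$ if $J$ is short. This proves the following.

\begin{prop}\label{serrin}
Assume \eqref{mr}. For every $T<\infty$ and every $z\in Z(0,T)$, equation \eqref{int} has exactly one solution $\hat v\in Z(0,T)$.
\end{prop}

\subsection{The Strong and the Weak Settings}
We recall Theorems 3.1--3.3 of \cite{SP18} in a common notation. Let $1<p,q<\infty$, and let
\begin{equation}\label{H1}
s=1-1/q\qquad\text{or}\qquad s=-\kappa/q,\quad0\leq\kappa<2n,
\end{equation}
where in the second case $1+\kappa<q$ is required if $d=2$. Let
\begin{equation}\label{H2}
1/p<\mu\leq1,\qquad\mu\geq\mu_c:=1/p+n/q-s-1/2.
\end{equation}
Put $X_0=B^s_{qq}$ and $X_1=B^{s+1}_{qq}$. The subscript $\mu$ indicates the time weight $t^{1-\mu}$. For data
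\begin{equation}\label{H3}
v_0\in B^{s+\mu-1/p}_{qp},\qquad w_0\in X_0\cap L_q,\qquad\Phi\in L_{p,\mu,loc}([0,\infty);X_0),
\end{equation}
problem \eqref{P} has a unique maximal solution with
$$v\in H^1_{p,\mu}((0,\tau);X_0)\cap L_{p,\mu}((0,\tau);X_1),\qquad\tau<t_+.$$
If $t_+<\infty$, then $v(t)$ has no limit in $B^{s+\mu-1/p}_{qp}$ as $t\to t_+$. The space for $w_0$ is the one used in \cite{SP18}, except when $s=0$ and $q<2$. There $L_q\not\subset X_0$, and $w_0\in X_0$ is needed for the equation to hold in $X_0$.

Let $X_{\rm tr}=B^{s+1-1/p}_{qp}$ and
$$\EE_0(J)=L_p(J;X_0),\qquad\EE_1(J)=H^1_p(J;X_0)\cap L_p(J;X_1).$$
We include $\sup_J\|v\|_{X_{\rm tr}}$ in the norm of $\EE_1(J)$. We claim that there are $m,r$ satisfying \eqref{mr} such that, with $C$ independent of $J$,
\begin{equation}\label{tri}
\|v\|_{Z(J)}\leq C\|v\|_{\EE_1(J)},\qquad\|v^3\|_{\EE_0(J)}\leq C\|v\|_{Z(J)}^2\|v\|_{\EE_1(J)}.
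\end{equation}

To see this, let $\sigma=s$ if $s>0$, let $\sigma=0$ if $s<0$, and let $\sigma>0$ be small if $s=0$. Define $r_0$ by $\sigma-n/r_0=s-n/q$. Then $1<r_0\leq q$. Indeed, for $s<0$ the number $n/r_0=(n+\kappa)/q$ is less than $3/2$, and it is less than $1$ if $n=1$. Write $Y_j=B^\sigma_{j1}$ if $\sigma>0$ and $Y_j=L_j$ if $\sigma=0$. Sobolev embedding gives $Y_{r_0}\hookrightarrow X_0$. Set
$$\beta=1/p+n/r_0,\qquad k=\max\{3,2\beta\},\qquad 2/k+1/l=1.$$
Then $\beta\leq3/2+\sigma$ by \eqref{H2}, and $1<l\leq3\leq k$. Moreover $lr_0\geq q$. This is clear for $s>0$. For $s<0$ we have $l=3$, and it follows from $\kappa<2n$. For $s=0$ it holds because $l\to3$ and $r_0\to q$ as $\sigma\to0$.

For $j\in\{k,l\}$, real interpolation and Sobolev embedding give
$$\|v\|_{B^{\sigma_j}_{jr_0,1}}\leq C\|v\|_{X_{\rm tr}}^{1-1/j}\|v\|_{X_1}^{1/j},\qquad\sigma_j=\sigma+1-\beta+\beta/j.$$
We have $\sigma_l=\sigma+1-2\beta/k\geq\sigma$. Also $\sigma_k\geq0$, since $\sigma_k=\sigma_l$ if $k=3$ and $\sigma_k=\sigma+3/2-\beta$ otherwise. Therefore
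$$\EE_1(J)\hookrightarrow L_{kp}(J;L_{kr_0})\cap L_{lp}(J;Y_{lr_0}).$$
H\"older's inequality, applied to first differences if $\sigma>0$, shows that
$$\|v^3\|_{Y_{r_0}}\leq C\|v\|^2_{L_{kr_0}}\|v\|_{Y_{lr_0}}.$$
So \eqref{tri} holds with $m=kp/3$ and $r=kr_0/3$, and $1/m+n/r=3\beta/k\leq3/2$.

Now suppose that $t_+<\infty$. We move the origin of time to a point of $(0,t_+)$ and call the remaining life span $T$. Then $\hat v\in\EE_1(0,\tau)$ for all $\tau<T$, and $\hat\Phi\in\EE_0(0,T)$. By maximal regularity, $z\in\EE_1(0,T)\hookrightarrow Z(0,T)$. On each interval $(0,\tau)$ the function $\hat v$ solves \eqref{int} in $Z(0,\tau)$. So it coincides with the solution on $(0,T)$ from Proposition \ref{serrin}, and $\hat v\in Z(0,T)$.

For $0<t_1<\tau<T$, maximal regularity and \eqref{tri} give
$$\|\hat v\|_{\EE_1(t_1,\tau)}\leq C(t_1)+C\big((T-t_1)^{1/p}+\|\hat v\|^2_{Z(t_1,T)}\big)\|\hat v\|_{\EE_1(t_1,\tau)},$$
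where $C(t_1)$ is independent of $\tau$, and $C$ is independent of $t_1$ and $\tau$. For $t_1$ close to $T$ the last term is absorbed, and so $\hat v\in\EE_1(t_1,T)$. Then $v(t)$ converges in $X_{\rm tr}\hookrightarrow B^{s+\mu-1/p}_{qp}$ as $t\to T$. This contradiction proves our main result.

\begin{thm}\label{main}
Let $d\geq2$ and $1<p,q<\infty$, and let $s,\mu$ be as in \eqref{H1} and \eqref{H2}. Then for all data satisfying \eqref{H3}, the solution of \eqref{P} is global. For every $T<\infty$,
\begin{align*}
v&\in H^1_{p,\mu}((0,T);B^s_{qq})\cap L_{p,\mu}((0,T);B^{s+1}_{qq})\hookrightarrow C([0,T];B^{s+\mu-1/p}_{qp}),\\
w&\in C([0,T];B^s_{qq}\cap L_q).
\end{align*}
\end{thm}

\noindent{\bf Remarks.} {\bf (i)} For $\mu=\mu_c$, the initial value $v_0$ lies in the critical space $B^{(d-1)/q-1/2}_{qp}$. Choosing $\kappa$ suitably and $p$ large, one reaches the whole range $\max\{1,2(d-1)/3\}<q<6(d-1)$ of the local theory.

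\smallskip\noindent
{\bf (ii)} The endpoint $\mu_c=1$, where $\Phi$ is critical at all times, is included. Already for $d=3$, the theorem removes the time derivative of $\Phi$ and the restrictions $p,q\geq2$ from the global results of \cite{SP18}.

\section{Pointwise Bounds}
In this section we fix a finite $r\geq2$ with $r>n$, and $0<\alpha<\min\{\ve,1-n/r\}$. Let $g$ be nondecreasing and locally Lipschitz with $g(0)=0$, and let $h\in L_\infty((0,T);L_r)$. By a \emph{bounded solution} of
\begin{equation}\label{geq}
\partial_tv+\aA v+g(v)=h
\end{equation}
we mean a mild solution $v\in C([0,T]\times\Sigma)$. Such a solution belongs to $L_2((0,T);H^{1/2}_2)\cap H^1_{2,loc}((0,T];L_2)$. After changing $g$ outside the range of $v$, we may apply Section 3.2 with $y=v$ and $z=0$.

\subsection{The H\"older Estimate}
Let $R\leq R_0$ and $R<t_0\leq T$, and suppose that $\|h(t)\|_{L_r}\leq H$ on $J_R$. As $z=0$, the negative part in Proposition \ref{comp} vanishes. So for $R'\leq R$ and $0<\vartheta<1$,
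$$O(u,\vartheta R')\leq C\big(\vartheta^{n+2\ve}+(R')^2\big)O(u,R')+CH^2(R')^{n+2-2n/r}.$$
We fix $\vartheta$ such that the factor in front of $O(u,R')$ is at most $\frac12\vartheta^{n+2\alpha}$ for all $R'$ below a fixed threshold. Iteration gives
\begin{equation}\label{camp}
O(u,\rho)\leq C(\rho/R)^{n+2\alpha}\big(O(u,R)+H^2R^{n+2-2n/r}\big),\qquad0<\rho\leq R.
\end{equation}

Now let $\tau\leq\min\{1,t_0\}$ and $R=R_0\tau/2$, and let $H$ bound $\|h(t)\|_{L_r}$ on $J_\tau$. Testing \eqref{geq} with $v$ gives
$$\|v(t_0)\|^2_{L_2}+O(u,R)\leq C\big(\|v(t_0-\tau)\|_{L_2}^2+H^2\big).$$
Since $x_0\in\Sigma$ is arbitrary, \eqref{camp} and Campanato's characterization of $C^\alpha$ imply the following estimate.

\begin{thm}\label{holder}
Let $d\geq2$. Every bounded solution of \eqref{geq} satisfies
$$\|v(t)\|_{C^\alpha}\leq C\tau^{-n/2-\alpha}\big(\|v(t-\tau)\|_{L_2}+\|h\|_{L_\infty((t-\tau,t);L_r)}\big)$$
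for $t\leq T$ and $0<\tau\leq\min\{1,t\}$. Neither $\alpha$ nor $C$ depends on $g$ or $T$.
\end{thm}

\subsection{Transport Laws of Arbitrary Growth}
Consider \eqref{P} with any $f\in C^1(\R)$ such that $f'\leq\lambda_0$. Let $v_0$ be H\"older continuous, $w_0\in L_r$, and $\Phi\in L_{\infty,loc}([0,\infty);L_r)$.

For small $s>0$ and large $q$ we have $v_0\in B^s_{qq}\hookrightarrow C(\Sigma)$. So $e^{-t\aA}v_0$ is continuous on $[0,\infty)\times\Sigma$. By \eqref{sg1}, the norm of $e^{-t\aA}:L_r\to C(\Sigma)$ is at most $Ct^{-n/r}$, which is integrable at $0$. After elimination of $w$, the contraction principle gives a unique local mild solution with $v$ continuous. It can be continued as long as $v$ stays bounded.

The energy $\Psi=\frac12\|v\|_{L_2}^2+\frac1{2c}\|w\|^2_{L_2}$ satisfies
\begin{equation}\label{Psi}
\dot\Psi\leq\int_\Sigma(f(v)+\Phi)v-\frac bc\|w\|_{L_2}^2,
\end{equation}
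and so it is bounded on bounded intervals. Fix $\tau\leq1$ smaller than the life span. We apply Theorem \ref{holder} with
$$g(v)=\lambda_0v+f(0)-f(v),\qquad h=\Phi+\lambda_0v+f(0)-w.$$
Combined with $\|v\|_{L_\infty}\leq\delta\|v\|_{C^\alpha}+C_\delta\|v\|_{L_2}$, it gives, for any $\delta>0$ and for $t\geq\tau$ in a bounded interval,
\begin{equation}\label{sup}
\|v(t)\|_{L_\infty}\leq\delta\sup_{[t-\tau,t]}\big(\|v\|_{L_\infty}+\|w\|_{L_r}\big)+C_\delta\big(1+\Psi(t)^{1/2}\big).
\end{equation}
Moreover,
\begin{equation}\label{wsup}
\|w(t)\|_{L_r}\leq e^{-bt}\|w_0\|_{L_r}+C\int_0^te^{-b(t-t')}\|v(t')\|_{L_\infty}\,dt'.
\end{equation}
Taking suprema in time and $\delta$ small, we see that $v$ stays bounded on bounded intervals. Hence the solution is global.

Suppose in addition that $\Phi\in L_\infty(\R_+;L_r)$ and $\limsup_{|v|\to\infty}f(v)/v<0$. Then \eqref{Psi} gives $\dot\Psi\leq C-c_0\Psi$, and $C_\delta$ is independent of time. So the same argument bounds $\|v\|_{L_\infty}+\|w\|_{L_r}$ on $\R_+$. We may then pass to the limit superior in \eqref{sup} and \eqref{wsup} with $\tau=1$, which gives a bound independent of the initial values. One more application of Theorem \ref{holder} completes the proof of the next statement.

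\begin{corollary}\label{growth}
Let $d\geq2$, and let $f\in C^1(\R)$ with $\sup f'<\infty$. For H\"older continuous $v_0$, for $w_0\in L_r$ and for $\Phi\in L_{\infty,loc}([0,\infty);L_r)$, problem \eqref{P} has a unique global mild solution
$$(v,w)\in C([0,\infty);C(\Sigma)\times L_r).$$
If $\limsup_{|v|\to\infty}f(v)/v<0$ and $\Phi\in L_\infty(\R_+;L_r)$, then
$$\limsup_{t\to\infty}\big(\|v(t)\|_{C^\alpha}+\|w(t)\|_{L_r}\big)\leq C,$$
with $C$ independent of $(v_0,w_0)$.
\end{corollary}

\subsection{A Universal Bound}
We return to the cubic, and begin with an elliptic estimate in the coordinates of Section 3.2. There is a constant $C_0$ with the following property. For each $\vartheta\in(0,1/4]$ there are $R_\vartheta\in(0,R_0]$ and $C_\vartheta$ such that the potential $u$ of any $v\in H^{1/2}_2$ satisfies
\begin{equation}\label{ell}
\frac1{(\vartheta R)^2}\inf_{k\in\R}\int_{K_{2\vartheta R}}|u-k|^2\leq C_0\vartheta^d\int_{K_R}|\nabla u|^2+\frac{C_\vartheta}R\int_{\Gamma_R}v^2,\qquad R\leq R_\vartheta.
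\end{equation}

Suppose that this fails for some $\vartheta$. We rescale counterexamples with $C_\vartheta=j$ and $R\leq1/j$ to $K_1$, and normalize them so that
$$1=\vartheta^{-2}\inf_k\int_{K_{2\vartheta}}|u_j-k|^2>C_0\vartheta^d\int_{K_1}|\nabla u_j|^2+j\int_{\Gamma_1}\jp{u_j}^2.$$
After subtraction of constants, a subsequence converges weakly in $\cH_1$ and strongly in $L_2(K_1)$. The limit $u_\infty$ has no jump, and ${\rm div}(\sa_0\nabla u_\infty)=0$ in $K_1$ for some $\sa_0$ which is constant in each half-cube. Tangential difference quotients and the equation give $\sup_{K_{1/2}}|\nabla u_\infty|\leq C\|\nabla u_\infty\|_{L_2(K_1)}$. Hence $1\leq C\vartheta^d\int_{K_1}|\nabla u_\infty|^2\leq C/C_0$, with $C$ independent of $\vartheta$. This is false for large $C_0$, which proves \eqref{ell}.

Let $v$ be a bounded solution of \eqref{geq} with $g(v)=v^3$. We claim that there are $\tau_0>0$ and $C$ such that, for $\tau\leq\tau_0$ and $\tau<t_0$,
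\begin{equation}\label{claim}
\|h\|_{L_\infty(J_\tau;L_r)}\leq\tau^{n/r-3/2}\quad\Longrightarrow\quad\|v(t_0)\|_{L_\infty}\leq C\tau^{-1/2}.
\end{equation}
Let $\chi(t)=(t-t_0+\tau)^2/\tau^2$ and
$$G(\rho)=\sup_{J_\tau}\chi\int_{\Gamma_\rho}v^2+\int_{J_\tau}\chi\Big(\int_{K_\rho}|\nabla u|^2+\int_{\Gamma_\rho}v^4\Big)dt.$$
For $\tau\leq\rho\leq R_0/2$ we test \eqref{chart} with $\chi\eta^2(u-k(t))$, where $\eta=1$ on $K_\rho$ and $\eta$ has support in $K_{2\rho}$. We use
$$\tfrac12\dot\chi v^2\leq\tfrac14\chi v^4+\tau^{-2},\qquad|hv|\leq\tfrac14v^4+|h|^{4/3},\qquad\int_{\Gamma_{2\rho}}|h|^{4/3}\leq C\rho^n\tau^{-2},$$
and obtain
$$G(\rho)\leq C\rho^{-2}\int_{J_\tau}\chi\inf_k\int_{K_{2\rho}}|u-k|^2\,dt+C\rho^n/\tau.$$
The same test on all of $\Omega$, without $\eta$, gives $G(R_0)\leq C/\tau$.

Now put $\rho=\vartheta R$ and insert \eqref{ell}. For $R\geq\tau$ we have $C_\vartheta v^2/R\leq\vartheta^dv^4+C'_\vartheta\tau^{-2}$. Therefore
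$$G(\vartheta R)\leq C\vartheta^{n+1}G(R)+C''_\vartheta R^n/\tau,\qquad\tau\leq\vartheta R,\quad R\leq R_\vartheta.$$
Fix $\vartheta$ with $C\vartheta\leq1/2$ and put $\tau_0=R_\vartheta$. Iteration from $R=\tau_0$ down to the scale $\tau$ yields $G(\tau)\leq C\tau^{n-1}$. Thus $E(u,\tau/2)\leq C\tau^{n-1}$, and \eqref{camp} gives
$$O(u,\rho)\leq C(\rho/\tau)^{n+2\alpha}\tau^{n-1},\qquad\rho\leq\tau/2.$$
So the mean of $v(t_0)$ over $\Gamma_{\tau/2}$ is bounded by $C\tau^{-1/2}$, and the means over $\Gamma_\rho$ and $\Gamma_{\rho/2}$ differ by at most $C(\rho/\tau)^\alpha\tau^{-1/2}$. Summation over dyadic scales proves \eqref{claim}.

Next let $\Phi\in L_\infty(\R_+;L_r)$ and $w_0\in L_r$, and let $v_0$ be H\"older continuous. For the solution from Corollary \ref{growth}, the number
$$M=\sup_{0<t\leq T}\min\{t,1\}^{1/2}\|\hat v(t)\|_{L_\infty}$$
is finite. Let $0<t_0\leq T$ and $t_*=\min\{t_0,1\}$. Since $t^{-1/2}$ is integrable at $0$, the right side $h$ of \eqref{single} satisfies
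$$\|h(t)\|_{L_r}\leq H:=C(1+M)t_*^{-1/2}\quad\text{on }J_{t_*/2}.$$
Let $\theta=1/(3-2n/r)<1$, and apply \eqref{claim} to $\hat v$ with $\tau=\min\{t_*/2,\tau_0,H^{-2\theta}\}$. We obtain $\|\hat v(t_0)\|_{L_\infty}\leq C(t_*^{-1/2}+H^\theta)$. Hence $M\leq C(1+M)^\theta$, and $M$ is bounded independently of $v_0$ and $T$. Theorem \ref{holder} then bounds $\|v(t)\|_{C^\alpha}$ for each $t>0$, again independently of $v_0$.

Finally, call a solution $(v,w)\in C([0,\infty);L_2\times L_2)$ of the variational form of \eqref{P} a \emph{weak solution} if $v\in L_2((0,T);H^{1/2}_2)\cap L_4((0,T);L_4)$ for all $T$. Since $(x^3-y^3)(x-y)\geq\frac14(x-y)^4$, the energy identity and Gronwall's inequality bound the difference of two weak solutions in all these norms by a quantity which tends to $0$ with the $L_2$-distance of their initial values. So for each $v_0\in L_2$ there is exactly one weak solution, and it is the limit of solutions with H\"older continuous initial potentials. The bounds pass to the limit, and we obtain our last result.

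\begin{thm}\label{universal}
Let $d\geq2$, let $f$ be the FitzHugh-Nagumo cubic, and let $\Phi\in L_\infty(\R_+;L_r)$ and $w_0\in L_r$, where $r>d-1$ and $r\geq2$. For every $v_0\in L_2$, the weak solution of \eqref{P} satisfies $v(t)\in C^\alpha$ and
$$\|v(t)\|_{L_\infty}\leq C(1+t^{-1/2})\qquad\text{for all }t>0.$$
The constant depends on the data only through the norms of $\Phi$ and $w_0$.
\end{thm}

The exponent $1/2$ cannot be lowered. For $\Phi=0$, $w_0=0$ and constant $v_0$, the solution is spatially constant, and rescaling the ordinary differential equation shows that $v(v_0^{-2})/v_0\to3^{-1/2}$ as $v_0\to\infty$.

\end{document}
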